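\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Piso}{\mathsf P_{\textup{iso}}}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\CR}{\mathcal R}

\begin{document}
\title{Short Refutations of Group CSPs Are Narrow:\\
Limitations of Learning in Graph Isomorphism Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study isomorphism tests that combine algebraic reasoning of bounded degree with branching and with learning partial maps of arbitrary size. We prove that for \emph{every} pair of graphs of bounded colour class size that is not distinguished by the $k$-dimensional Weisfeiler-Lehman algorithm, such a test has to learn $2^{\Omega(k^{1/16})}$ partial maps. This holds even if it may use the Positivstellensatz calculus for free. Since $n^{O(k)}$ maps suffice whenever the Weisfeiler-Lehman algorithm does distinguish the graphs, that algorithm is optimal among these tests on every instance, up to a quasipolynomial.

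The result follows from a size-width relation for group constraint satisfaction problems that does not depend on the number of variables. In particular, every system of linear equations of bounded arity over $\mathbb F_2$ that needs resolution width $w$ needs resolution size $2^{\Omega(w^{1/16})}$.
\end{abstract}

\section{Introduction}

The best known algorithms for graph isomorphism rest on permutation group theory \cite{babai,subqp}. A more generic approach is to write down equations whose solutions are the isomorphisms and to search for a proof that there are none. Berkholz and Grohe \cite{bg15,bg17} proved that algebraic proofs of this kind may need linear degree. In characteristic $0$ the situation is understood on every single instance: the degree needed in the polynomial calculus or in sums-of-squares proofs agrees, up to a constant factor, with the dimension needed by the Weisfeiler-Lehman algorithm ($k$-WL) \cite{af}.

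Degree, however, is not running time. A solver can fix the images of many vertices, refute this choice by a computation of low degree, and remember that the choice is impossible. What it remembers is a monomial of large degree. A few well chosen monomials might replace the $n^{\Theta(k)}$ tuples that $k$-WL inspects. Is there any pair of graphs on which this helps substantially?

The standard tool for such questions is the trade-off of Clegg, Edmonds, and Impagliazzo \cite{cei} and Ben-Sasson and Wigderson \cite{bsw}. It turns a lower bound $k$ on degree or width into a size lower bound $2^{\Omega(k^2/N)}$, where $N$ is the number of variables. Tor\'an and W\"orz \cite{tw} obtained bounds of this form for resolution on graphs of bounded colour class size. They say nothing if $k\le\sqrt N$, and for general formulas this cannot be repaired: there are formulas with refutations of polynomial size that need width $\Omega(\sqrt N)$ \cite{bonetgalesi}. Exponential lower bounds for search-based isomorphism tests are known for specially constructed graphs \cite{toran,ns}. Bounds that hold on every instance and do not involve $N$ are known for Tseitin formulas, in terms of the tree width of the underlying graph \cite{girs,irss,dcm}. Those proofs use the structure theory of that graph, and a general system of linear equations has no such graph.

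We prove that the dependence on $N$ can be removed for all \emph{group CSPs}, that is, for all constraint systems whose constraints are cosets (Theorem~\ref{thm:main}). This has two consequences. First, on every pair of graphs with small colour classes, the number of monomials that a solver has to learn is exponential in a power of the Weisfeiler-Lehman dimension (Theorem~\ref{thm:graphs}). Second, for every system of linear equations of bounded arity over $\mathbb F_2$, resolution size is exponential in a power of resolution width (Theorem~\ref{thm:linear}). Hence resolution is automatable in quasipolynomial time on linear systems, whereas automating it in general is NP-hard \cite{am}.

Our proof walks backwards through a refutation while holding a small, locally consistent assignment, as in the games of Pudl\'ak \cite{pudlak} and Atserias and Dalmau \cite{ad}. As in \cite{cei,bsw}, we randomly fix variables that matter to many lines. We cannot afford to keep them fixed, and once they are released, the refutation may ask for them again until it likes the answers. We therefore release variables along a binary recursion in the style of Savitch \cite{savitch}. The main step is to show that, however long the walk, the information held about any one line stems from only polylogarithmically many random choices. The group structure is what allows us to assign a time of origin to each piece of information.

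The result has two limits. The learned lines are monomials and not arbitrary polynomials, and the bound deteriorates polynomially with the size of the colour classes.

\section{Proof Systems}

All logarithms are binary. Graphs are vertex-coloured, and isomorphisms preserve colours.

\subsection{Equations for Graph Isomorphism}

A \emph{local isomorphism} from $G$ to $H$ is an injective partial map that preserves colours, edges, and non-edges. We view it as a subset of $V(G)\times V(H)$. Following \cite{bg15}, the system $\Piso(G,H)$ consists of the polynomials
\[
\sum_{v\in V(G)}x_{vw}-1,\qquad \sum_{w\in V(H)}x_{vw}-1,\qquad x_{vw}x_{v'w'},
\]
the last one whenever $\{(v,w),(v',w')\}$ is not a local isomorphism. For $\pi\subseteq V(G)\times V(H)$ we let $x_\pi=\prod_{(v,w)\in\pi}x_{vw}$.

A \emph{polynomial calculus} derivation starts from given polynomials and the polynomials $x^2-x$, and proceeds by linear combinations and multiplication with variables. A \emph{Positivstellensatz calculus refutation} of degree $d$ is such a derivation over $\mathbb R$ of a polynomial $1+\sum_ih_i^2$ in which all polynomials have degree at most $d$.

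In the \emph{bijective $k$-pebble game}, positions are sets $\pi$ of size at most $k$. In each round Spoiler keeps a subset of size less than $k$, Duplicator names a bijection $f\colon V(G)\to V(H)$, and Spoiler adds a pair $(v,f(v))$. He wins if the position is not a local isomorphism or if the graphs have different orders. With the indexing of \cite{bg15}, $k$-WL distinguishes $G$ and $H$ if and only if Spoiler wins from $\emptyset$ \cite{cfi,hella}.

\subsection{Learning Refutations}

Let $d\ge2$. A \emph{degree-$d$ learning refutation} of $\Piso(G,H)$ of \emph{size} $S$ is a sequence $\pi_1,\ldots,\pi_S$ of subsets of $V(G)\times V(H)$ with $\pi_S=\emptyset$ such that for every $t$ the system
\begin{equation}\label{eq:learn}
\Piso(G,H)\;\cup\;\{x_{vw}-1\mid (v,w)\in\pi_t\}\;\cup\;\{x_{\pi_s\setminus\pi_t}\mid s<t\}
\end{equation}
has a Positivstellensatz calculus refutation of degree $d$. By induction, no isomorphism extends any $\pi_t$. The sets $\pi_t$ may be arbitrarily large, and the refutations of \eqref{eq:learn} do not count towards the size. Branching over the image of a vertex is a special case of this rule, and so is any Gr\"obner basis or sums-of-squares computation of degree $d$ over the reals.

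The next lemma is a variant of the simulation of $k$-WL in \cite{bg15}.

\begin{lemma}\label{lem:upper}
If $k$-WL distinguishes two graphs $G,H$ of order $n$, then $\Piso(G,H)$ has a degree-$2$ learning refutation of size $n^{O(k)}$.
\end{lemma}

\begin{proof}
List the positions from which Spoiler wins, ordered by the number of rounds he needs, and stop at $\emptyset$. If $\pi$ is not a local isomorphism, then \eqref{eq:learn} is refuted by a single axiom. Otherwise let $\pi'\subseteq\pi$ be the subset that Spoiler keeps. By Hall's theorem there are $A\subseteq V(G)$ and $B\subseteq V(H)$ with $|B|<|A|$ such that $\pi'\cup\{(v,w)\}$ is listed earlier for all $v\in A$, $w\notin B$. So \eqref{eq:learn} contains $1$ or all these $x_{vw}$. In the second case the linear axioms for $A$ and $B$ yield $|A|-|B|+\sum_{v\notin A,w\in B}x_{vw}^2$.
\end{proof}

\subsection{Resolution}

A system of linear equations over $\mathbb F_2$ has \emph{arity} $r$ if each equation has at most $r$ variables. We identify it with the CNF formula that has one clause for each assignment to the variables of an equation that violates this equation. The \emph{size} of a resolution refutation is its number of clauses, and its \emph{width} is the largest number of literals in a clause.

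\section{Group CSPs and Coset Families}

\subsection{Coset Families}

Fix finitely many \emph{variables} $i$, pairwise disjoint finite sets $\Omega_i$, permutation groups $\Gamma_i\le\operatorname{Sym}(\Omega_i)$, and an integer $\beta\ge1$ with $|\Gamma_i|\le2^\beta$ for all $i$. For a set $I$ of variables let $\Gamma_I=\prod_{i\in I}\Gamma_i$. A \emph{coset} is a nonempty subset of a group that is closed under $(x,y,z)\mapsto xy^{-1}z$. A \emph{group CSP} is a set of constraints, each of which requires the values of some set $J$ of variables to lie in a given coset in $\Gamma_J$.

A \emph{consistent family of order $k$} consists of nonempty sets $X_I\subseteq\Gamma_I$, for $|I|\le k$, such that $X_J$ is the projection of $X_I$ whenever $J\subseteq I$. It is a \emph{coset family} if every $X_I$ is a coset. It \emph{satisfies} a group CSP if the elements of $X_I$ satisfy all constraints whose variables lie in $I$.

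\begin{lemma}\label{lem:coset}
If a group CSP is satisfied by a consistent family of order $k$, then it is satisfied by a coset family of order $k$.
\end{lemma}

\begin{proof}
Replace each $X_I$ by its closure under $xy^{-1}z$. This operation preserves the constraints and commutes with projections.
\end{proof}

Now fix a coset family of order $k$. Then $X_I=gP_I$ for every $g\in X_I$, where $P_I=\{x^{-1}y\mid x,y\in X_I\}$ is a group, and $P_I$ projects onto $P_J$ for $J\subseteq I$. All fibres of the projection $X_I\to X_J$ have the same size.

A \emph{position} is a pair $(M,a)$ with $a\in X_M$. An \emph{extension} of it is a position $(M',a')$ with $M\subseteq M'$ and $a'|_M=a$. The extension is \emph{random} if $a'$ is chosen uniformly for the given $M'$. For $|C\cup M|\le k$ we define
\begin{align*}
Y(C\mid M,a)&=\{g|_C \mid g\in X_{C\cup M},\ g|_M=a\},\\
N(C\mid M)&=\{h|_C\mid h\in P_{C\cup M},\ h|_M=1\}.
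\end{align*}
The group $N(C\mid M)$ measures what remains unknown about $C$ when $M$ is known. It does not depend on $a$.

\begin{lemma}\label{lem:basic}
Suppose that $|C\cup M\cup M'|\le k$.
\begin{enumerate}
\item[(1)] $N(C\mid M)$ is a normal subgroup of $P_C$, and $Y(C\mid M,a)$ is one of its cosets in $X_C$.
\item[(2)] If $M\subseteq M'$, then $N(C\mid M')$ is a subgroup of $N(C\mid M)$ of index at most $2^{\beta|M'\setminus M|}$.
\item[(3)] If $(M',a')$ is a random extension of $(M,a)$, then a uniformly chosen element of $Y(C\mid M',a')$ is uniformly distributed on $Y(C\mid M,a)$.
\item[(4)] There is a map $\Phi$ from the normal subgroups of $P_M$ to those of $P_C$ that depends only on $C$ and $M$, preserves products, and satisfies $\Phi(N(M\mid M'))=N(C\mid M)\,N(C\mid M')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=C\cup M\cup M'$, and let $K_M$ and $K_{M'}$ be the kernels of the projections from $P_W$ onto $P_M$ and $P_{M'}$. Then $N(C\mid M)$ is the image of $K_M$ in $P_C$, and the extensions of $a$ to $W$ form a coset of $K_M$. This gives (1) and (2). In (3), both distributions are the projection of a random extension of $a$ to $W$. For (4), let $\Phi(N)$ be the image in $P_C$ of the preimage of $N$ in $P_{C\cup M}$. This map preserves products, and it can equally be computed through $P_W$. There the preimage of $N(M\mid M')$ is $K_MK_{M'}$.
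\end{proof}

\subsection{Local Refutations}

A \emph{line} is a set $\pi$ of pairs $(v,w)$ such that $v$ and $w$ lie in the same set $\Omega_i$. A position $(M,a)$ with $|M|<k$ \emph{holds} $\pi$ if for all $(v,w)\in\pi$, say with $v\in\Omega_i$, every $g\in Y(\{i\}\mid M,a)$ maps $v$ to $w$. This property passes to extensions.

A \emph{$d$-local refutation} of the coset family is a sequence of lines $\pi_1,\ldots,\pi_S=\emptyset$ with the following property. Whenever a position $(M,a)$ with $|M|\le k/2$ holds $\pi_t$, some extension by at most $d$ variables holds a line $\pi_s$ with $s<t$.

\begin{lemma}\label{lem:res}
Let $k\ge2r$, and let $F$ be a system of linear equations of arity $r$ over $\mathbb F_2$ that has a resolution refutation of size $S$, but none of width $k$. Then some coset family of order $k$ with $\beta=1$ has a $1$-local refutation of size $S$.
\end{lemma}

\begin{proof}
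Let $\Gamma_i=\mathbb Z_2$ act on $\Omega_i=\{0_i,1_i\}$. As in \cite{ad}, consider the assignments to at most $k$ variables that falsify no clause derivable in width $k$. They form a consistent family satisfying $F$: if both extensions of an assignment by one variable falsify such clauses, then the assignment falsifies their resolvent. Apply Lemma~\ref{lem:coset}.

Represent a clause by the line consisting of the pairs $(0_i,c_i)$ such that setting variable $i$ to $c$ falsifies a literal. No position with $|M|\le k/2$ holds a clause of $F$, because it can be extended by the variables of the corresponding equation. If a position holds a resolvent, then any extension by the resolved variable holds one of the premises.
\end{proof}

For algebraic inferences we need a positivity property. If $f$ is a real function on $X_I$, let $\pE[f]$ be its average. This value does not change if we regard $f$ as a function on $X_W$ for some $W\supseteq I$. We extend $\pE$ linearly to formal sums of such functions. The following lemma carries the argument of Grigoriev \cite{grigoriev} and Schoenebeck \cite{schoenebeck} over from $\mathbb Z_2$ to arbitrary groups.

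\begin{lemma}\label{lem:psd}
In a coset family of order $3d$, we have $\pE[f^2]\ge0$ for every sum $f$ of functions that depend on at most $d$ variables each.
\end{lemma}

\begin{proof}
The space $\mathbb R^{X_I}$ is the orthogonal sum of its isotypic components under the action of $P_I$. Let $I\subseteq W$. The isometric embedding $\mathbb R^{X_I}\to\mathbb R^{X_W}$ maps each component onto a whole component, because the kernel of $P_W\to P_I$ acts trivially on the component containing the image. Hence, for $|I|,|J|\le d$, a component for $I$ and a component for $J$ are either equal or orthogonal in $\mathbb R^{X_{I\cup J}}$.

Being equal in this sense is an equivalence relation, and the resulting identifications of components are compatible with composition. Both facts can be checked in $\mathbb R^{X_{I\cup J\cup K}}$. Choose one component in each equivalence class and form the orthogonal sum of the chosen ones. Every $\mathbb R^{X_I}$ with $|I|\le d$ maps linearly into this Euclidean space, and $\pE[ff']$ is the inner product of the images of $f$ and $f'$.
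\end{proof}

\begin{lemma}\label{lem:graphs}
Let $b\ge2$ and $k\ge6d$, and let $G,H$ be graphs with colour classes of size at most $b$ that are not distinguished by $(bk)$-WL. Suppose that $\Piso(G,H)$ has a degree-$d$ learning refutation of size $S$. Then some coset family of order $k$ with $\beta=\lceil b\log b\rceil$ has a $d$-local refutation of size at most $S$.
\end{lemma}

\begin{proof}
The variables are the colours. Corresponding colour classes have the same size, and we identify both classes of colour $i$ with a set $\Omega_i$. Let $\Gamma_i=\operatorname{Sym}(\Omega_i)$. Consider the elements of $\Gamma_I$, for $|I|\le k$, that are winning positions for Duplicator in the bijective $(bk)$-pebble game. They form a consistent family. For each pair of colours, the local isomorphisms defined on both classes form a coset. By Lemma~\ref{lem:coset} we obtain a coset family of order $k$ consisting of local isomorphisms.

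Read $x_{vw}$ as the indicator function of $g_i(v)=w$ if $v$ and $w$ both have colour $i$, and as $0$ if their colours differ. The lines of our local refutation are those $\pi_t$ that contain no pair with different colours.

Suppose that $(M,a)$ holds such a line $\pi_t$ and that $|M|\le k/2$. The sets $Y(I\mid M,a)$ form a coset family of order $3d$. Let $\pE$ refer to this family. Suppose that some monomial $x_{\pi_s\setminus\pi_t}$ with $s<t$ and degree at most $d$ is nonzero somewhere on $Y(I\mid M,a)$, where $I$ is its set of colours. Then a suitable extension by $I$ holds $\pi_s$, as required.

Otherwise every polynomial $f$ of degree at most $d$ in \eqref{eq:learn} satisfies $\pE[f^2]=0$, and so does $x^2-x$. We argue as in \cite{berkholz18} that this property is preserved along a derivation of degree $d$. By Lemma~\ref{lem:psd} and the Cauchy-Schwarz inequality, it is equivalent to $\pE[ff']=0$ for all $f'$ of degree at most $d$. So it is preserved by linear combinations. It is preserved by multiplication because $\pE[(xf)^2]=\pE[f\cdot xf]$. Thus $\pE[1+\sum_ih_i^2]=0$ for the last polynomial in the refutation of \eqref{eq:learn}. This contradicts Lemma~\ref{lem:psd}.
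\end{proof}

\section{Short Local Refutations Are Narrow}

\begin{theorem}\label{thm:main}
If a coset family of order $k$ has a $d$-local refutation of size $S$, where $d\ge1$, then
\[
k<2^{15}\,d^3\beta^5\,(\lceil\log S\rceil+1)^{16}.
\]
\end{theorem}

The proof occupies this section. Suppose that the inequality fails. The empty position holds $\pi_S=\emptyset$, so $S\ge2$. We regard lines with different indices as different. Let
\begin{gather*}
L=\lceil\log S\rceil,\qquad \ell=L+1,\qquad u=8\ell^4d\beta,\\
\delta=\frac1{2\ell^2u\beta},\qquad q=\frac{\ell u^2\beta}{\delta},\qquad m=5\ell q .
\end{gather*}
Then $m=5120\,\ell^{16}d^3\beta^5$, so $k\ge4m$. Every set of variables used below is a union of at most three sets of size at most $m$. Hence Lemma~\ref{lem:basic} always applies.

\subsection{A Random Walk Through the Refutation}

A point $v\in\Omega_i$ is \emph{determined} by a set $U$ of variables if $N(\{i\}\mid U)$ fixes $v$. In this case the value of $U$ determines the image of $v$. Otherwise, given any value of $U$, each image of $v$ has probability at most $1/2$ in a random extension.

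For every line $\pi$ we fix a \emph{core} $U(\pi)$ as follows. Start with $U=\emptyset$. As long as $|U|<u$ and there is a pair $(v,w)\in\pi$ such that $v$ is not determined by $U$, add the variable $i$ with $v\in\Omega_i$ to $U$. We call $\pi$ \emph{wide} if $|U(\pi)|=u$. Cores have two properties.
\begin{itemize}
\item If $\pi$ is not wide and $(M,a)$ holds $\pi$, then so does the restriction of $(M,a)$ to any subset of $M$ that contains $U(\pi)$.
\item If $\pi$ is wide, then at most a $2^{-u}$ fraction of the elements of $X_{U(\pi)}$ agree with all pairs of $\pi$ on which they are defined.
\end{itemize}

The walk maintains a current line and a position that holds it. It starts with $\pi_S$ and the empty position, and it \emph{executes} the root of a complete binary tree with $2^L$ leaves. To execute a node $g$, let $B_g$ be the current set of variables and proceed as follows.

\medskip\noindent\emph{If $g$ is a leaf:}
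\begin{enumerate}
\item[(1)] \emph{Move.} Extend the position by at most $d$ variables so that it holds an earlier line $\pi$, and make $\pi$ the current line.
\item[(2)] \emph{Core step.} Extend the position randomly by $U(\pi)$. If $\pi$ is wide, stop the walk.
\item[(3)] \emph{Release.} Restrict the position to $B_g\cup U(\pi)$.
\end{enumerate}
\emph{If $g$ is an inner node:}
\begin{enumerate}
\item[(1)] \emph{Pinning step.} Extend the position randomly by a set $Q$ of at most $q$ variables, specified below. Then execute the left child.
\item[(2)] Perform another pinning step. Then execute the right child.
\item[(3)] \emph{Release.} Restrict the position to $B_g\cup U(\pi)$, where $\pi$ is the current line.
\end{enumerate}

All ties are broken by a fixed rule. Each node has three \emph{own events}: two extensions and a release. We number all events $1,2,\ldots$ in the order of execution. There are at most $2^{\ell+2}$ of them, and the schedule does not depend on the random choices. Let $(M_t,a_t)$ be the position after event $t$, with $M_0=\emptyset$.

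A node $g$ \emph{contains} the events in an interval $(s_g,e_g]$, namely its own and those of its descendants. Here $M_{s_g}=B_g$, and $e_g$ is the release of $g$. At time $t$ the node is \emph{open} if $s_g<t<e_g$ and \emph{completed} if $e_g\le t$. We write $\pi^g$ for the current line at time $e_g$, so $M_{e_g}=B_g\cup U(\pi^g)$.

At most $\ell$ nodes are open at a time, and each accounts for at most $2q+2u$ variables. Hence $|M_t|\le4\ell q$, and a move is always possible. Every move goes to an earlier line, so the walk cannot make $2^L\ge S$ moves. Therefore
\begin{equation}\label{eq:stops}
\text{the walk stops at a wide line with probability }1.
\end{equation}
In particular, the root is never completed, and every completed node was immediately preceded by a pinning step. We shall derive a contradiction to \eqref{eq:stops}.

\subsection{The Age of Information}

For a set $C$ of at most $m$ variables and times $\tau\le t$, let
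\[
N_\tau^t(C)=\prod_{s=\tau}^{t}N(C\mid M_s).
\]
This is a normal subgroup of $P_C$. Its quotient describes the information about $C$ that has been available without interruption from time $\tau$ to time $t$. The groups $N_\tau^t(C)$ decrease as $\tau$ grows. We say that an event $\tau\le t$ is \emph{live for $C$ at time $t$} if $N_{\tau-1}^t(C)\ne N_\tau^t(C)$. The following facts are immediate from the definition and Lemma~\ref{lem:basic}(2).
\begin{itemize}
\item A release is never live.
\item An event $\tau$ that is live at time $t$ is live at all times between $\tau$ and $t$.
\item If event $t+1$ is an extension, then $N_\tau^{t+1}(C)=N_\tau^t(C)$ for all $\tau\le t$.
\end{itemize}

The \emph{rank} of a line $\pi$ at time $t$ is the largest number of completed nodes with pairwise disjoint intervals each of which contains an event that is live for $U(\pi)$ at time $t$. Let $\CR_j(t)$ be the set of lines of rank at least $j$. Extensions do not change ranks.

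We can now specify the set $Q$ in a pinning step performed after time $t$. Start with $Q=\emptyset$. As long as there are $j\in\{0,\ldots,L\}$ and a set $U$ of at most $u$ variables such that
\[
N(U(\pi)\mid M_t\cup Q\cup U)\ne N(U(\pi)\mid M_t\cup Q)
\]
for more than $\delta|\CR_j(t)|$ lines $\pi\in\CR_j(t)$, add $U$ to $Q$. The group $P_{U(\pi)}$ has order at most $2^{u\beta}$, so the group on the right can shrink at most $u\beta$ times for each line. Hence each $j$ causes at most $u\beta/\delta$ additions, and $|Q|\le\ell u^2\beta/\delta=q$. Note that $Q$ is determined before its values are drawn.

By the choice of $Q$, every completed node $g$ and every $j\le L$ satisfy
\begin{equation}\label{eq:stable}
\bigl|\{\pi\in\CR_j(s_g)\mid N(U(\pi)\mid M_{e_g})\ne N(U(\pi)\mid B_g)\}\bigr|\le\delta\,|\CR_j(s_g)|.
\end{equation}

The next lemma is the reason why the length of the walk does no harm.

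\begin{lemma}\label{lem:few}
At every time $t$, at most $\ell^2u\beta$ completed nodes contain an event that is live for the core of some line.
\end{lemma}

\begin{proof}
Let $C$ be a core, and let $\Phi$ be the map of Lemma~\ref{lem:basic}(4) for $C$ and $M_t$. Then $N_\tau^t(C)=\Phi(N_\tau^t(M_t))$ for all $\tau\le t$. So an event that is live for $C$ is live for $M_t$.

There are at most $\ell$ completed nodes whose parent is open, and their intervals cover those of all completed nodes. Let $g$ be one of them. All sets $M_s$ with $s_g\le s\le t$ contain $B_g$, and those with $e_g\le s\le t$ contain $M_{e_g}$. Thus
\[
N_{s_g}^t(M_t)=N(M_t\mid B_g)\quad\text{and}\quad N_{e_g}^t(M_t)=N(M_t\mid M_{e_g}).
\]
The second group has index at most $2^{u\beta}$ in the first. Hence $g$ contains at most $u\beta$ events that are live for $M_t$. So the completed nodes contain at most $\ell u\beta$ such events, and each event is contained in at most $\ell$ nodes.
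\end{proof}

\begin{lemma}\label{lem:rank}
At all times, every line has rank at most $L$.
\end{lemma}

\begin{proof}
We prove by induction on $j\le L+1$ that $|\CR_j(t)|\le S/2^j$ for all $t$. As $S\le2^L$, this implies the lemma. The case $j=0$ is trivial.

Let $\pi\in\CR_{j+1}(t)$ and $C=U(\pi)$. Choose $j+1$ nodes that witness the rank, and let $g$ be the last of them. The other $j$ nodes are completed at time $s_g$, and their events that are live at time $t$ are also live at time $s_g$. So $\pi\in\CR_j(s_g)$.

All sets $M_s$ with $s_g\le s\le e_g$ contain $B_g$. Therefore $N_{s_g}^t(C)=N(C\mid B_g)\,N_{e_g}^t(C)$. This group differs from $N_{e_g}^t(C)$, because $g$ contains a live event. Since $N(C\mid M_{e_g})\le N_{e_g}^t(C)$, it follows that $N(C\mid B_g)\ne N(C\mid M_{e_g})$.

Thus $\pi$ is counted in \eqref{eq:stable} for $g$. By Lemma~\ref{lem:few} there are at most $\ell^2u\beta$ possibilities for $g$, and we obtain
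\[
|\CR_{j+1}(t)|\le\ell^2u\beta\cdot\delta\cdot S/2^j=S/2^{j+1}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:live}
At every time and for every line $\pi$, at most $2\ell^2$ events are live for $U(\pi)$.
\end{corollary}

\begin{proof}
Consider the completed nodes that contain such an event. The minimal ones have disjoint intervals, so there are at most $L$ of them. Hence there are at most $L\ell$ such nodes altogether. Every live event is an own extension of one of these nodes or of one of the at most $\ell$ open nodes.
\end{proof}

The group $N_\tau^t(C)$ depends on what happens after time $\tau$, but only through a short list of lines.

\begin{lemma}\label{lem:predict}
Let $\tau\le t$ be an extension, and let $g_1,\ldots,g_c$, listed from the bottom up, be the nodes that contain $\tau$ and are completed at time $t$. Then
\begin{equation}\label{eq:predict}
N_\tau^t(C)=N(C\mid M_\tau)\cdot\prod_{i=1}^{c}N\bigl(C\mid B_{g_i}\cup U(\pi^{g_i})\bigr).
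\end{equation}
\end{lemma}

\begin{proof}
The factors on the right are the factors of $N_\tau^t(C)$ for the times $\tau,e_{g_1},\ldots,e_{g_c}$. For any other time $s$ between $\tau$ and $t$, let $s'$ be the last of these times before $s$. Every release between $s'$ and $s$ belongs to a node that started at time $s'$ or later. Hence $M_s\supseteq M_{s'}$, and the factor for $s$ is contained in the factor for $s'$.
\end{proof}

\subsection{Wide Lines Are Unlikely}

A \emph{scenario} consists of a wide line $\pi$, extension events $\tau_1<\cdots<\tau_E$ with $E\le2\ell^2$, and for each $\tau_j$ a list of at most $\ell$ lines. There are at most $2^{\ell+2}(S+1)^\ell\le2^{2\ell^2}$ choices for an event together with its list. Since $\ell\ge2$, the number of scenarios is at most
\begin{equation}\label{eq:count}
2^\ell\bigl(2^{2\ell^2+1}\bigr)^{2\ell^2}\le2^{5\ell^4}.
\end{equation}
A run of the walk \emph{realises} the scenario if it stops at the line $\pi$ at some time $t$, the $\tau_j$ are precisely the events that are live for $U(\pi)$ at time $t$, and the list for $\tau_j$ is $\pi^{g_1},\ldots,\pi^{g_c}$ as in Lemma~\ref{lem:predict}. By \eqref{eq:stops} and Corollary~\ref{cor:live}, every run realises some scenario.

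\begin{lemma}\label{lem:scenario}
Each scenario is realised with probability at most $2^{2\ell^2d\beta-u}$.
\end{lemma}

\begin{proof}
Fix a scenario. Let $C=U(\pi)$ and $Y_s=Y(C\mid M_s,a_s)$. Let $A$ be the set of elements of $X_C$ that agree with all pairs of $\pi$ on which they are defined.

In any run that performs event $\tau_j$, define $N^j$ to be the right-hand side of \eqref{eq:predict} for $\tau=\tau_j$. Here we substitute the lines listed in the scenario for the $\pi^{g_i}$, and we take for $g_1,\ldots,g_c$ the lowest $c$ nodes containing $\tau_j$. (If the list is longer than the number of these nodes, the scenario is never realised.) Then $N^j$ contains $N(C\mid M_{\tau_j})$. If $\tau_j$ is a random extension, $N^j$ is known before the new values are drawn.

Let $N^0=P_C$ and $Z_0=X_C$. Every run \emph{passes} stage $0$. It passes stage $j\ge1$ if it passes stage $j-1$, performs event $\tau_j$, and satisfies
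\begin{equation}\label{eq:pass}
N^{j-1}=N^j\cdot N(C\mid M_{\tau_j-1})\quad\text{and}\quad Y_{\tau_j-1}\subseteq Z_{j-1}.
\end{equation}
In this case we let $Z_j=Y_{\tau_j}N^j$. This is a coset of $N^j$ inside the coset $Z_{j-1}$ of $N^{j-1}$. Let
\[
W_j=\frac{|Z_j\cap A|}{|Z_j|}
\]
if the run passes stage $j$, and $W_j=0$ otherwise. As $\pi$ is wide, $W_0\le2^{-u}$.

Suppose that $\tau_j$ is a random extension, and condition on the run up to time $\tau_j-1$. This determines whether stage $j$ is passed. If it is, then by Lemma~\ref{lem:basic}(3) the set $Z_j$ is distributed like the $N^j$-coset of a uniform element of $Y_{\tau_j-1}$. By \eqref{eq:pass}, it is therefore uniformly distributed over the $N^j$-cosets in $Z_{j-1}$. Hence $\mathbb E[W_j]\le\mathbb E[W_{j-1}]$.

Suppose that $\tau_j$ is a move and that stage $j$ is passed. By \eqref{eq:pass} and Lemma~\ref{lem:basic}(2),
\[
[N^{j-1}:N^j]\le[N(C\mid M_{\tau_j-1}):N(C\mid M_{\tau_j})]\le2^{d\beta}.
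\]
Hence $W_j\le2^{d\beta}W_{j-1}$. Altogether, $\mathbb E[W_E]\le2^{Ed\beta-u}$.

It remains to show that $W_E=1$ in a run that realises the scenario. Let $t$ be the time at which it stops. By Lemma~\ref{lem:predict}, $N^j=N_{\tau_j}^t(C)$ for $j\ge1$, and we have $N^0=N_0^t(C)$. No event other than the $\tau_j$ is live, so $N^{j-1}=N_{\tau_j-1}^t(C)$. This gives the first condition in \eqref{eq:pass}.

For $\tau_j\le s\le t$, the set $Y_s$ lies in a single coset of $N^j$. Of two consecutive sets $Y_s$, one contains the other. So this coset is $Z_j$ for all these $s$, which gives the second condition for stage $j+1$. For stage $1$ that condition is trivial.

Finally, $N^E=N_t^t(C)$ is trivial because $C\subseteq M_t$. Hence $Z_E=Y_t=\{a_t|_C\}$. The final position holds $\pi$, so $a_t|_C\in A$ and $W_E=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:count} and Lemma~\ref{lem:scenario}, the probability that some scenario is realised is at most $2^{5\ell^4+2\ell^2d\beta-u}$. This is less than $1$, because $u=8\ell^4d\beta$. But every run realises a scenario.
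\end{proof}

\section{Lower Bounds}

We now combine Theorem~\ref{thm:main} with the two translations from Section~3.

\begin{theorem}\label{thm:graphs}
Let $b,d\ge2$, and let $G,H$ be any non-isomorphic graphs with colour classes of size at most $b$ that are not distinguished by $k$-WL. Then the size $S$ of every degree-$d$ learning refutation of $\Piso(G,H)$ satisfies
\[
k=O\bigl(d^3\,b^6(\log b)^5\,(1+\log S)^{16}\bigr),
\]
with an absolute implied constant. In particular, $S\ge2^{\Omega(k^{1/16})}$ for fixed $b,d$ and all sufficiently large $k$.
\end{theorem}

\begin{proof}
Let $k'=\lfloor k/b\rfloor$. If $k'<6d$, there is nothing to prove. Otherwise apply Lemma~\ref{lem:graphs} with $k'$ in place of $k$, and then Theorem~\ref{thm:main}.
\end{proof}

The bound remains exponential if $b$ and $d$ are small powers of $k$. Together with Lemma~\ref{lem:upper}, it determines the size of learning refutations on every instance up to a quasipolynomial.

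\begin{corollary}
Fix $b,d\ge2$. If two graphs of order $n$ with colour classes of size at most $b$ have a degree-$d$ learning refutation of size $S$, then the Weisfeiler-Lehman algorithm distinguishes them in time $n^{O((1+\log S)^{16})}$. A family of such pairs has learning refutations of quasipolynomial size if and only if it is distinguished in polylogarithmic dimension.
\end{corollary}

\begin{theorem}\label{thm:linear}
If a system of linear equations of arity $r$ over $\mathbb F_2$ has a resolution refutation of size $S$, then it has one of width at most
\[
\max\bigl\{2r,\ 2^{15}(\lceil\log S\rceil+1)^{16}\bigr\}.
\]
\end{theorem}

\begin{proof}
Let $k$ be this number. If there is no refutation of width $k$, then Lemma~\ref{lem:res} contradicts Theorem~\ref{thm:main} with $d=\beta=1$.
\end{proof}

Deriving all clauses of width $1,2,\ldots$ in turn gives the following.

\begin{corollary}
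Given an unsatisfiable system of linear equations of arity $r$ over $\mathbb F_2$ in $N$ variables, a resolution refutation can be found in time $N^{O(r+(1+\log S)^{16})}$, where $S$ is the size of a shortest one.
\end{corollary}

\section{Concluding Remarks}

For graphs with small colour classes, branching and learning cannot make low-degree algebraic reasoning over the reals much stronger than the Weisfeiler-Lehman algorithm on any instance. The reason is a size-width relation that fails for general formulas, but holds whenever the constraints are cosets.

We have not tried to optimise the exponent $1/16$, and we know of no obstacle to a bound $2^{\Omega(k)}$. Two further questions seem to need new ideas. The first is whether Theorem~\ref{thm:graphs} holds for colour classes of arbitrary size, where the information carried by a set of vertices no longer corresponds to a normal subgroup. The second is whether it holds for the number of monomials in polynomial calculus or sums-of-squares refutations of unbounded degree.

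\begin{thebibliography}{99}\small
\bibitem{ad} A.~Atserias and V.~Dalmau. A combinatorial characterization of resolution width. \emph{J. Comput. Syst. Sci.}, 2008.
\bibitem{af} A.~Atserias and J.~Fijalkow. Definable ellipsoid method, sums-of-squares proofs, and the graph isomorphism problem. \emph{SIAM J. Comput.}, 2023.
\bibitem{am} A.~Atserias and M.~M\"uller. Automating resolution is NP-hard. \emph{J. ACM}, 2020.
\bibitem{babai} L.~Babai. Graph isomorphism in quasipolynomial time. \emph{STOC}, 2016.
\bibitem{bsw} E.~Ben-Sasson and A.~Wigderson. Short proofs are narrow: resolution made simple. \emph{J. ACM}, 2001.
\bibitem{berkholz18} C.~Berkholz. The relation between polynomial calculus, Sherali-Adams, and sum-of-squares proofs. \emph{STACS}, 2018.
\bibitem{bg15} C.~Berkholz and M.~Grohe. Limitations of algebraic approaches to graph isomorphism testing. \emph{ICALP}, 2015.
\bibitem{bg17} C.~Berkholz and M.~Grohe. Linear Diophantine equations, group CSPs, and graph isomorphism. \emph{SODA}, 2017.
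\bibitem{bonetgalesi} M.~L.~Bonet and N.~Galesi. Optimality of size-width tradeoffs for resolution. \emph{Comput. Complexity}, 2001.
\bibitem{cfi} J.~Cai, M.~F\"urer, and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica}, 1992.
\bibitem{cei} M.~Clegg, J.~Edmonds, and R.~Impagliazzo. Using the Groebner basis algorithm to find proofs of unsatisfiability. \emph{STOC}, 1996.
\bibitem{dcm} A.~de Colnet and S.~Mengel. Characterizing Tseitin-formulas with short regular resolution refutations. \emph{SAT}, 2021.
\bibitem{subqp} Deterministic graph isomorphism in $n^{o(\log n)}$ time. arXiv:2612.39483, 2026.
\bibitem{girs} N.~Galesi, D.~Itsykson, A.~Riazanov, and A.~Sofronova. Bounded-depth Frege complexity of Tseitin formulas for all graphs. \emph{MFCS}, 2019.
\bibitem{grigoriev} D.~Grigoriev. Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. \emph{Theor. Comput. Sci.}, 2001.
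\bibitem{hella} L.~Hella. Logical hierarchies in PTIME. \emph{Inf. Comput.}, 1996.
\bibitem{irss} D.~Itsykson, A.~Riazanov, D.~Sagunov, and P.~Smirnov. Near-optimal lower bounds on regular resolution refutations of Tseitin formulas for all constant-degree graphs. \emph{Comput. Complexity}, 2021.
\bibitem{ns} D.~Neuen and P.~Schweitzer. An exponential lower bound for individualization-refinement algorithms for graph isomorphism. \emph{STOC}, 2018.
\bibitem{pudlak} P.~Pudl\'ak. Proofs as games. \emph{Amer. Math. Monthly}, 2000.
\bibitem{savitch} W.~J.~Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{J. Comput. Syst. Sci.}, 1970.
\bibitem{schoenebeck} G.~Schoenebeck. Linear level Lasserre lower bounds for certain $k$-CSPs. \emph{FOCS}, 2008.
\bibitem{toran} J.~Tor\'an. On the resolution complexity of graph non-isomorphism. \emph{SAT}, 2013.
\bibitem{tw} J.~Tor\'an and F.~W\"orz. Number of variables for graph differentiation and the resolution of graph isomorphism formulas. \emph{ACM Trans. Comput. Log.}, 2023.
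\end{thebibliography}
\end{document}
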